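\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\iddb}{i\partial\overline{\partial}}
\newcommand{\yr}{Y_{\mathrm{reg}}}
\newcommand{\ys}{Y_{\mathrm{sing}}}
\newcommand{\Ss}{S_{\mathrm{sing}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The $L^2$ criterion for the Ohsawa measure]{A short proof of the $L^2$ criterion\\ for the Ohsawa measure of a log canonical pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
D.~Kim showed that a holomorphic function on the non-klt locus of a log canonical pair is locally $L^2$ for the Ohsawa measure exactly when it vanishes on every non-maximal log canonical center and on every maximal one with more than one log canonical place. We give a short proof. It replaces the theory of log canonical centers, and the vanishing theorems behind that theory, by a single $\db$-equation on a domain in $\CC^n$.
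\end{abstract}

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$. Let $\Psi$ be a quasi-psh function on $X$ with analytic singularities, so that locally
\begin{equation}\label{psi}
\Psi=\psi+u,\qquad \psi=c\log\big(|g_1|^2+\dots+|g_m|^2\big),
\end{equation}
where $c>0$, $u$ is smooth, and the $g_i$ generate a coherent ideal $\mathfrak a$. We assume throughout that $(X,\Psi)$ is log canonical (lc). Its \emph{non-klt locus} $Y$ is the reduced analytic set of points near which $e^{-\Psi}$ is not integrable.

Following \cite{OT87} and \cite{O01}, Demailly \cite[Thm.~2.8]{D15} proved an $L^2$ extension theorem from $Y$ to $X$. It applies to sections that are square integrable for the following measure.

\begin{definition}[\cite{O01}, \cite{D15}]\label{def}
Fix a smooth positive volume form $dV_X$. A positive Borel measure $\mu$ on $\yr$ is called an \emph{Ohsawa measure}, and written $dV[\Psi]$, if
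\[
\int_{\yr}G\,d\mu=\lim_{t\to-\infty}\int_{\{t<\Psi<t+1\}}G\,e^{-\Psi}dV_X\ \in[0,\infty]
\]
for every smooth $G\ge0$ with compact support in $X\setminus\ys$.
\end{definition}

Such a measure exists, and the integrals below do not depend on its choice (Proposition~\ref{exist}). Remark~\ref{conv} compares this definition with the conventions of \cite{K23}.

An \emph{lc place} is a prime divisor of discrepancy $-1$ on a log resolution $f:X'\to X$, and its image is an \emph{lc center}. The \emph{maximal} lc centers are the irreducible components of $Y$. We reprove the two main theorems of Kim \cite{K23}.

\begin{theorem}[{\cite[Thm.~1.2]{K23}}]\label{infinite}
Let $Z$ be a maximal lc center with at least two lc places on some log resolution. Then $\int_{Z\cap\yr}G\,dV[\Psi]=\infty$ for every continuous function $G\ge0$ on $Z_{\mathrm{reg}}$ that is not identically zero.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.3]{K23}}]\label{main}
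For a holomorphic function $s$ on $Y$, the following are equivalent.
\begin{enumerate}
\item Every point of $Y$ has a neighborhood $U$ with $\int_{U\cap\yr}|s|^2\,dV[\Psi]<\infty$.
\item The function $s$ vanishes on every non-maximal lc center, and on every maximal lc center that has at least two lc places on some log resolution.
\end{enumerate}
\end{theorem}

Kim's proof rests on a connectedness theorem for unions of lc centers, due to Kawamata, Ambro and Fujino and derived from relative vanishing theorems (see \cite[Prop.~2.11]{K23} and the references there). It is applied at general points, in separate arguments for the two kinds of centers in (2). Chan \cite{Ch21}, \cite{Ch22} describes the $L^2$ condition through adjoint ideals, and he too obtains connectedness from the vanishing of higher direct images \cite[Thm.~2.3.1]{Ch24}.

The present proof makes two changes. First, it uses only one fact about an arbitrary fiber of $f$: \emph{if two lc places meet the fiber, then each of them meets some other lc place within the fiber} (Proposition~\ref{key}). This handles both theorems and both kinds of centers at once. Second, this fact is proved directly, by correcting a cutoff function to a holomorphic function on a ball in $X$. Apart from Hironaka's theorems on modifications, the only substantial result we quote is H\"ormander's estimate for a smooth weight on a domain in $\CC^n$.

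Proposition~\ref{key} is not new as a statement. It also follows from the connectedness theorem of Shokurov and Koll\'ar \cite[5.7]{Sh92}, \cite[17.4]{Ko92}, whose proof by Kawamata--Viehweg vanishing is the source of the idea of lifting a locally constant function. Using a singular weight for such a purpose is in the spirit of Nadel \cite{N90}, and Kim and Seo \cite{KS21} proved the related inversion of adjunction by $L^2$ extension. The computation of the measure on a log resolution is Demailly's \cite[Prop.~4.5]{D15} (see also \cite[\S3]{KS21}); we include a full proof. The divergence where two lc places cross is attributed in \cite{K23} to C.-Y.~Chi.

The same argument recovers the criterion for local finiteness.

\begin{corollary}[{\cite[Cor.~1.4]{K23}}]\label{cor}
The Ohsawa measure is finite near every point of $Y$ if and only if each connected component of $Y$ is an lc center that contains no other lc center and has a unique lc place.
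\end{corollary}

Section 2 fixes notation and proves Proposition~\ref{key}. Section 3 computes the Ohsawa measure, and Section 4 deduces the theorems.

\section{Log canonical centers}

We write $\lambda$ for Lebesgue measure, and $\lesssim$ for an inequality up to a constant factor.

\subsection{Singularities of pairs}

A \emph{log resolution} is a proper modification $f:X'\to X$, with $X'$ smooth, such that $\mathfrak a\mathcal O_{X'}$ is the ideal of a divisor which, together with the exceptional divisor, has simple normal crossing support. One exists by Hironaka's theorem. The manifold $X'$ is covered by unit coordinate polydiscs in which
\begin{equation}\label{chart}
\Psi\circ f=\sum_{j=1}^n a_j\log|w_j|^2+\tilde u,\qquad
f^*(e^{-\Psi}dV_X)=\rho\prod_{j=1}^n|w_j|^{-2b_j}\,d\lambda .
\end{equation}
Here $\tilde u$ and $\rho>0$ are smooth on the closed polydisc, $a_j\ge0$, and $a_j-b_j\ge0$ is the order of the Jacobian of $f$ along $\{w_j=0\}$. Thus $-b_j$ is the discrepancy. The lc condition says that $b_j\le1$, and the lc places are the prime divisors with $b_j=1$.

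Let $S\subset X'$ be the union of the lc places. Its singular locus $\Ss$ is the union of their pairwise intersections. By \eqref{chart}, $f^*(e^{-\Psi}dV_X)$ has infinite mass near each point of $S$, while near any other point its density is in $L^r$ for some $r>1$. In particular $Y=f(S)$, so each irreducible component of $Y$ has an lc place on every log resolution.

We also use the following standard property of $f$.
\begin{itemize}
\item[$(*)$] Each point of $X$ has a connected neighborhood $U$ with holomorphic functions $h_0\not\equiv0,h_1,\dots,h_N$ such that $f^{-1}$ extends to a holomorphic map $\Gamma\to X'$, where $\Gamma\subset U\times\PP^N$ is the closure of the graph of $[h_0:\dots:h_N]$.
\end{itemize}
If $f$ is locally projective, as resolutions obtained by blowing up are, this just says that $f^{-1}(U)$ embeds in $U\times\PP^N$ over $U$. For an arbitrary proper modification it is Hironaka's Chow lemma \cite[Cor.~2]{Hi75}.

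\subsection{Log canonical places over a point}

We recall H\"ormander's estimate \cite{Ho65} in the form given in \cite[VIII (6.1)]{DX}.

\begin{theorem}\label{hor}
Let $\varphi$ be a smooth strictly psh function on a pseudoconvex domain $\Omega\subset\CC^n$. Let $\alpha$ be a smooth $\db$-closed $(0,1)$-form on $\Omega$ with $\int_\Omega|\alpha|^2_{\iddb\varphi}\,e^{-\varphi}d\lambda<\infty$. Then $\alpha=\db v$ for a function $v$ with $\int_\Omega|v|^2e^{-\varphi}d\lambda<\infty$.
\end{theorem}

\begin{proposition}\label{key}
Let $E\subset X'$ be an lc place, and let $S'$ be the union of the other lc places on $X'$. If $p\in f(E)\cap f(S')$, then $p\in f(E\cap S')$.
\end{proposition}

\begin{proof}
Suppose not. Choose a coordinate neighborhood $U$ of $p$ which misses the closed set $f(E\cap S')$ and on which \eqref{psi} and $(*)$ hold. Since $E$ and $S'$ are disjoint over $U$, there is a smooth function $\chi:f^{-1}(U)\to[0,1]$ equal to $1$ near $E$ and to $0$ near $S'$.

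After shrinking $U$, take a holomorphic function $\sigma\not\equiv0$ on $U$ such that, over $\{\sigma\ne0\}$, the map $f$ is biholomorphic, $\psi$ is finite and $h_0\neq0$. Let $B\Subset U$ be a ball around $p$. We regard $\chi$ as a function on the pseudoconvex domain $\Omega=B\setminus\{\sigma=0\}$. For $\varepsilon>0$ put
\[
\phi=|z|^2+\log\sum_j|h_j|^2,\qquad \varphi=\psi+\varepsilon\phi .
\]
Both functions are smooth and strictly psh on $\Omega$.

The metric $\iddb\phi$ is induced by the product metric of $U\times\PP^N$ under the embedding $\Omega\to\Gamma$. By $(*)$, $\chi$ comes from a function on $\Gamma$ which locally extends smoothly to $U\times\PP^N$. Since $\Gamma$ is compact over $\overline B$, the norm $|\db\chi|_{\iddb\phi}$ is bounded on $\Omega$. As $\iddb\varphi\ge\varepsilon\,\iddb\phi$, we get
\[
\int_\Omega|\db\chi|^2_{\iddb\varphi}\,e^{-\varphi}d\lambda\ \lesssim\ \frac1\varepsilon\int_K|h_0\circ f|^{-2\varepsilon}\,f^*(e^{-\Psi}dV_X),
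\]
where $K=f^{-1}(\overline B)\cap\operatorname{supp}d\chi$. This compact set misses $S$, so the density of $f^*(e^{-\Psi}dV_X)$ is in $L^r$ on $K$ for some $r>1$. Small negative powers of $|h_0\circ f|$ are integrable on $K$. By H\"older's inequality, we can therefore fix $\varepsilon$ so that the right side is finite.

Theorem~\ref{hor} now gives $v$ with $\db v=\db\chi$ and $\int_\Omega|v|^2e^{-\varphi}d\lambda<\infty$. On $\Omega$ we have $1\lesssim e^{-\Psi}\lesssim e^{-\varphi}$. Hence the holomorphic function $F=\chi-v$ is in $L^2(\Omega)$, so it extends holomorphically to $B$, and
\[
\int_{f^{-1}(B)}|F\circ f-\chi|^2\,f^*(e^{-\Psi}dV_X)<\infty .
\]
The function $F\circ f-\chi$ is continuous, and the measure has infinite mass near each point of $S$. Therefore $F\circ f=\chi$ on $S\cap f^{-1}(B)$. Evaluating at a point of $E$ over $p$ gives $F(p)=1$, and evaluating at a point of $S'$ over $p$ gives $F(p)=0$. This is a contradiction.
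\end{proof}

\section{The Ohsawa measure}

Fix a log resolution $f$. In a chart \eqref{chart}, put the measure
\begin{equation}\label{nu}
d\nu=\frac{\pi}{a_i}\,\rho\prod_{j\ne i}|w_j|^{-2b_j}\,d\lambda
\end{equation}
on each hyperplane $\{w_i=0\}$ with $b_i=1$; note that $a_i\ge1$ there. The formula shows that proper analytic subsets of an lc place $E$ are null. Since $|w_j|^{-2}$ is not integrable near $w_j=0$, it also shows that
\begin{equation}\label{diverge}
\text{every neighborhood in $E$ of a point of $E\cap\Ss$ has infinite mass.}
\end{equation}

\begin{lemma}\label{local}
The measures \eqref{nu} glue to a measure $\nu$ on $S$. For every smooth $G\ge0$ with compact support in $X'$,
\begin{equation}\label{limit}
\lim_{t\to-\infty}\int_{\{t<\Psi\circ f<t+1\}}G\,f^*(e^{-\Psi}dV_X)=\int_SG\,d\nu .
\end{equation}
This value is finite if $G$ vanishes on $\Ss$.
\end{lemma}

\begin{proof}
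It suffices to treat $G$ supported in one chart. Indeed, \eqref{limit} then shows that the local measures agree on overlaps, since they are locally finite off the null set $\Ss$. A partition of unity gives the general case.

Let $1,\dots,k$ be the indices with $b_j=1$. If $k=0$, the limit is $0$ by dominated convergence. Otherwise the chart is, up to a null set, the disjoint union of the regions $R_i$, $i\le k$, on which $|w_i|$ is strictly the smallest of $|w_1|,\dots,|w_k|$. Write $w=(w_1,w')$. The region $R_1$ contributes
\[
\int I_t(w')\prod_{j\ge2}|w_j|^{-2b_j}\,d\lambda(w'),\qquad
I_t(w')=\int_{D_t(w')}G\rho\,\frac{d\lambda(w_1)}{|w_1|^2},
\]
where $D_t(w')=\{w_1: w\in R_1,\ t<\Psi\circ f(w)<t+1\}$.

An annulus on which $\log|w_1|^2$ runs through an interval of length $\ell$ has mass $\pi\ell$ for $|w_1|^{-2}d\lambda$. Fix $w'$ with no zero coordinate. By \eqref{chart}, $D_t(w')$ lies in such an annulus with $\ell=(1+2\sup|\tilde u|)/a_1$. As $t\to-\infty$ it shrinks to $w_1=0$, and by continuity of $\tilde u$ it is squeezed between two annuli with $\ell=1/a_1+o(1)$. Hence
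\[
I_t(w')\to\frac\pi{a_1}(G\rho)(0,w'),\qquad I_t(w')\lesssim\sup_{w_1:\,w\in R_1}G(w),
\]
the bound being uniform in $t$ and $w'$. The same holds for each $R_i$.

If $G$ does not vanish on $\Ss$, then $\int G\,d\nu=\infty$ by \eqref{diverge}, and Fatou's lemma gives \eqref{limit}. If $G$ vanishes on $\Ss$, then on $R_1$ we have $G\lesssim|w_1|+|w_j|\le2|w_j|$ for $2\le j\le k$. Thus $I_t(w')\lesssim\prod_{j=2}^k|w_j|^{1/k}$, which is integrable against $\prod_{j\ge2}|w_j|^{-2b_j}d\lambda$. Dominated convergence gives \eqref{limit} with a finite value.
\end{proof}

\begin{proposition}\label{exist}
The restriction of $f_*\nu$ to $\yr$ is an Ohsawa measure. For any Ohsawa measure $\mu$, any open $V\subset\yr$ and any continuous $G\ge0$ on $V$,
\begin{equation}\label{push}
\int_VG\,d\mu=\int_{f^{-1}(V)}G\circ f\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
The first assertion is Lemma~\ref{local} after a change of variables. So $\mu$ and $f_*\nu$ have the same integrals on the test functions of Definition~\ref{def}. Letting these increase to the indicator function of an open subset of $X\setminus\ys$, we see that the two measures agree on open subsets of $\yr$. Now use $\int_VG\,d\mu=\int_0^\infty\mu\{G>r\}\,dr$.
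\end{proof}

\begin{remark}\label{conv}
The definition in \cite{K23} allows all continuous test functions, so any measure satisfying it satisfies Definition~\ref{def}. Some restriction on test functions is needed in general: for $\Psi=\log|z_1z_2|^2$, a cutoff of $|\Psi|^{-1/2}$ at the origin vanishes on $Y$ but gives the limit $\infty$.

The measure constructed in \cite[Lem.~3.3]{K23} is $f_*\nu$ with the mass on the non-maximal centers discarded. Our proofs cover this version too. Discarding mass preserves upper bounds, and our lower bound (Lemma~\ref{lower}) holds after deleting any nowhere dense analytic subset of $Y$.
\end{remark}

\section{Proofs of the main results}

Let $\mu$ be an Ohsawa measure. Note that \eqref{push} is available on every log resolution.

\begin{lemma}\label{lower}
Let $C$ be one of the centers listed in Theorem~\ref{main}\,(2), and let $Z\supset C$ be a maximal lc center. Let $A\supset\ys$ be a nowhere dense closed analytic subset of $Y$. Then $\mu\big((U\cap Z)\setminus A\big)=\infty$ for every open $U\subset X$ that meets $C$.
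\end{lemma}

\begin{proof}
Some log resolution $f$ carries distinct lc places $E,E'$ with $f(E)=Z$ and $f(E')=C$. If $C=Z$, this is the hypothesis. Otherwise any log resolution on which $C$ has a place will do.

Let $p\in U\cap C$. By Proposition~\ref{key}, $E\cap\Ss$ contains a point over $p$, so $\nu(E\cap f^{-1}(U))=\infty$ by \eqref{diverge}. Since $Z\not\subset A$, the set $E\cap f^{-1}(A)$ is $\nu$-null. Now apply \eqref{push} to the open subset $(U\cap Z)\setminus A$ of $\yr$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{infinite}}]
The function $G$ is bounded below by a positive constant on a nonempty open subset of $Z$. Apply Lemma~\ref{lower} with $C=Z$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
(1) $\Rightarrow$ (2). If $s(p)\neq0$ at a point $p$ of a center listed in (2), then $|s|$ has a positive lower bound near $p$. By Lemma~\ref{lower}, $s$ is not $L^2$ near $p$.

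(2) $\Rightarrow$ (1). Fix any log resolution $f$. Let $T$ be a component of $E\cap E'$, for distinct lc places $E,E'$. Blowing up $T$ gives a log resolution whose new divisor has discrepancy $1-1-1=-1$. So $f(T)$ is an lc center contained in $f(E)\cap f(E')$. If it is maximal, it equals both $f(E)$ and $f(E')$, and thus has two places. In either case $f(T)$ is listed in (2). Hence $s\circ f$ vanishes on $\Ss$.

Near a given point of $Y$, extend $s$ to a holomorphic function $\tilde s$. Take a smooth cutoff $\theta\ge0$ equal to $1$ near the point and compactly supported in the domain of $\tilde s$. Then $G=(\theta|\tilde s|^2)\circ f$ vanishes on $\Ss$. By \eqref{push} and Lemma~\ref{local},
\[
\int_{\yr}\theta|s|^2\,d\mu\le\int_SG\,d\nu<\infty .\qedhere
\]
\end{proof}

\begin{remark}
The implication (2) $\Rightarrow$ (1) counts places on just one, arbitrarily chosen, log resolution. So the theorem also holds if the places in (2) are counted on a fixed log resolution.
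\end{remark}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
By Theorem~\ref{main} with $s=1$, local finiteness means that every lc center is maximal and has a unique place. It remains to see that distinct centers are then disjoint. If two of them met, Proposition~\ref{key} would give $\Ss\neq\emptyset$. The preceding proof would then produce a center listed in Theorem~\ref{main}\,(2), and there is none.
\end{proof}

\end{document}
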